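\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ps}{P_{st}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Core}{\mathcal{C}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Relaxation Rates in the H-Theorem for a General Nonlinear Fokker-Planck Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear Fokker-Planck equation whose diffusion term contains two powers of the probability distribution obeys an H-theorem: a generalized free energy decreases in time. We determine when this decrease is exponential, with a rate common to all initial conditions, in one dimension and without assuming a convex potential. The best rate valid at all temperatures is calculated exactly, and it does not depend on the entropy. At a fixed temperature, for exponents above $1/2$ and under mild conditions on the potential, we derive an explicit criterion that is necessary and sufficient for a positive rate. For diffusion of porous-medium type in a potential with several wells, the rate is zero below a critical temperature. If the smaller exponent $m$ lies between $1$ and $3$, the rate is shown to vanish there with the critical exponent $(3-m)/[2(m-1)]$.
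\end{abstract}

\maketitle

\section{Introduction}

The H-theorem fixes the direction in which a system evolves, but gives no time scale for the approach to equilibrium. For the linear Fokker-Planck equation (FPE), associated with the Boltzmann-Gibbs (BG) entropy, this time scale is well understood. Exponential decay of the free energy amounts to a logarithmic Sobolev inequality, and the one-dimensional potentials for which it holds were characterized by Bobkov and G\"otze~\cite{BG}. More recently, Chewi and Stromme~\cite{CS} identified the low-temperature limit of the rate with the Polyak-{\L}ojasiewicz constant~\cite{Polyak} of the potential.

Anomalous diffusion is often described by nonlinear FPEs~\cite{Frank,PP}, which are related to generalized entropies~\cite{Tsallis,Abe,BR,Kan}. Schw\"ammle, Curado, and Nobre~\cite{SCN} found the entropy associated with an FPE containing two powers of the distribution. They proved that the corresponding free energy decreases and is bounded from below. H-theorems and convergence to equilibrium have since been obtained for wider classes of equations~\cite{SNC,Chavanis,Barbu}.

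Less is known about rates. Exponential decay holds for uniformly convex potentials and some of their perturbations~\cite{Otto,CJMTU,CGH}, and the recent classification of exponentially decaying entropies by Arnold, Carrillo, and Matthes~\cite{ACM} also assumes uniform convexity. Without convexity, there are results on bounded domains~\cite{KV}. There are also results for diffusion coefficients bounded above and below, with initial conditions pointwise comparable to equilibrium~\cite{LW}. To our knowledge, neither the criterion of Ref.~\cite{BG} nor the limit of Ref.~\cite{CS} has had a counterpart for nonlinear diffusion.

We consider the equation of Ref.~\cite{SCN}, derived from a master equation in Ref.~\cite{CN},
\begin{equation}
\frac{\partial P}{\partial t}=\frac{\partial}{\partial x}\left(\phi'(x)P+\Omega(P)\frac{\partial P}{\partial x}\right);\qquad
\Omega(P)=T\left[a\mu P^{\mu-1}+b(2-\nu)P^{\nu-1}\right].
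\label{fpe}
\end{equation}
An overall factor $T>0$, to be called the temperature, has been made explicit. We take $\mu,\nu>0$, with coefficients $a\mu$ and $b(2-\nu)$ that are nonnegative and not both zero. Let $m\le n$ be the smallest and the largest of the exponents $\mu,\nu$ whose coefficients do not vanish. Then
\begin{equation}
\theta^{n-1}\Omega(P)\le\Omega(\theta P)\le\theta^{m-1}\Omega(P)\qquad(0<\theta\le1).
\label{scale}
\end{equation}
The potential $\phi$ is of class $C^1$ and tends to $+\infty$ as $|x|\to\infty$. The H-theorem of Ref.~\cite{SCN} reads
\begin{equation}
F=\int[\phi P+G(P)]\,dx;\qquad
-\frac{dF}{dt}=\D\equiv\int_{P>0}\frac{[\Omega(P)P'+\phi'P]^2}{P}\,dx\ge0,
\label{H}
\end{equation}
where $G''=\Omega/P$ and $G(0)=0$. In the notation of that work, $G=-g/\beta$.

The purpose of this work is to replace $\D\ge0$ by $\D\ge\lambda(F-F_{st})$, and to determine when this can be done with $\lambda>0$. In Section II we describe the stationary state and define the optimal rate $\lambda$. In Section III we prove the three main results, Eqs.~(\ref{res1}), (\ref{res2}), and (\ref{res3}). Particular entropies and potentials are treated in Section IV, and Section V contains the conclusions. The estimates needed for the tails of the distribution are proved in the Appendix.

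\section{Stationary State}

Let $h=G'$ and $\Pi(P)=Ph(P)-G(P)=\int_0^P\Omega$. The additive constant in $h$ only shifts $F$. We choose it proportional to $T$, and such that $h(0)=0$ if $m>1$; for $m\le1$ one has $h(0)=-\infty$. Let $\rho(s)$, for $s<h(\infty)$, be the inverse of $h$, with $\rho=\rho'=0$ for $s\le h(0)$. Thus $\rho'=\rho/\Omega(\rho)$ where $\rho>0$, and $d\Pi(\rho)/ds=\rho$. The equilibrium state is
\begin{equation}
\Ps=\rho(-\psi);\qquad \psi=\phi-\phi_0;\qquad\int\Ps\,dx=1 .
\end{equation}
We consider temperatures at which it exists. It then exists at all lower temperatures as well. Indeed, $\rho(\alpha-\phi)$ remains integrable, and its mass near a minimum $x_0$ of $\phi$ diverges as $\alpha\uparrow\phi_{\min}+h(\infty)$. (If $h(\infty)$ is finite, i.e., $n<1$, the limiting density is at least a constant times $|x-x_0|^{-1/(1-n)}$.)

For any level $\alpha$, define
\begin{equation}
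e_\alpha(x)=G(P)+(\phi-\alpha)P+\Pi\big(\rho(\alpha-\phi)\big).
\label{ealpha}
\end{equation}
This is a convex function of $P\ge0$, with minimum zero at $P=\rho(\alpha-\phi)$. We write $e=e_{\phi_0}$ and $E=\int e\,dx$, so that $E=F[P]-F[\Ps]$ whenever these free energies converge. In terms of the local chemical potential $\xi=h(P)+\psi$,
\begin{equation}
\D=\int_{P>0}P\xi'^2dx;\qquad
e=\int_0^{\xi}s\,\rho'(s-\psi)\,ds\le(P-\Ps)\,\xi .
\label{rep}
\end{equation}
Moreover, $e\le\Pi(\Ps)$ where $P\le\Ps$.

A probability density will be called admissible if $\Pi(P)$ is locally absolutely continuous and $\D<\infty$, with $\Omega(P)P'$ read as $\Pi(P)'$. The \emph{relaxation rate} $\lambda=\lambda(T)\geq 0$ is the largest constant such that
\begin{equation}
\D[P]\ge\lambda E[P]\qquad\text{for all admissible }P.
\label{rate}
\end{equation}
Every solution obeying the H-theorem in the integrated form $E(t_2)+\int_{t_1}^{t_2}\D\,dt\le E(t_1)$ then satisfies
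\begin{equation}
E(t)\le E(0)\exp(-\lambda t).
\label{decay}
\end{equation}
Conversely, if Eq.~(\ref{H}) holds at $t=0$, differentiating Eq.~(\ref{decay}) gives back Eq.~(\ref{rate}) for the initial condition. All our proofs concern Eq.~(\ref{rate}), so they do not depend on a particular existence theory for Eq.~(\ref{fpe}).

In what follows, $c$ and $C$ denote positive constants that are independent of $P$ and may change from line to line, and $f\asymp f^*$ means $cf^*\le f\le Cf^*$. We write $\xi_\pm=\max(\pm\xi,0)$. The restrictions of $e$ to the sets $P>\Ps$ and $P<\Ps$ are denoted by $e_+$ and $e_-$, and their integrals by $E_\pm$.

We will need a one-sided inequality of Csisz\'ar-Kullback type (cf.\ Ref.~\cite{CJMTU}). Suppose that, for some $\eta>0$,
\begin{equation}
\chi(s)\equiv\int\rho'(s-\psi)\,dx\le C\qquad(|s|\le\eta).
\label{chi}
\end{equation}
For $0<s\le\eta$, Eq.~(\ref{rep}) gives $(P-\Ps)_+\le\rho(s-\psi)-\Ps+e_+/s$. Both densities are normalized, so $\frac12\|P-\Ps\|_1\le Cs+E_+/s$. Using $\rho(-s-\psi)$ instead, one gets the same bound with $E_-$. We choose $s=\sqrt{E_\pm}$ if this is at most $\eta$, and use $\|P-\Ps\|_1\le2$ otherwise. This yields
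\begin{equation}
\|P-\Ps\|_1^2\le C\min(E_+,E_-).
\label{CK}
\end{equation}

\section{H--Theorem and the Relaxation Rate}

\subsection{A Rate Valid at All Temperatures}

Let $\phi$ have finitely many global minima. We will show that, for all the parameters allowed in Eq.~(\ref{fpe}),
\begin{equation}
\inf_T\lambda(T)=\lim_{T\to0}\lambda(T)=\kappa;\qquad
\kappa\equiv\inf_{\phi(x)>\phi_{\min}}\frac{\phi'(x)^2}{\phi(x)-\phi_{\min}} .
\label{res1}
\end{equation}
For uniformly convex potentials $\kappa\ge2\inf\phi''$, so this contains the one-dimensional rate of Refs.~\cite{Otto,CJMTU}. For the linear FPE, the second equality is due to Ref.~\cite{CS}.

We start with the harmonic potential on a bounded interval $[y_-,y_+]$ containing the origin, following the transport argument of Refs.~\cite{McCann,CGH}. Let $P$ have any positive mass on this interval, and choose $\alpha$ so that $Q=\rho(\alpha-y^2/2)$ has the same mass. Let $[y_1,y_2]$ be the smallest interval carrying $P$, and let $Y$ be the nondecreasing map that transports $P$ to $Q$, so that $Y'=P/Q(Y)$ on $(y_1,y_2)$. The function $v\mapsto vG(P/v)$ is convex, with derivative $-\Pi(P)$ at $v=1$. Hence $Y'G(Q(Y))\ge G(P)-\Pi(P)(Y'-1)$, and
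\[
\int[G(Q)-G(P)]\,dy\ge\int\frac{d\Pi(P)}{dy}(Y-y)\,dy-\Big[\Pi(P)(Y-y)\Big]_{y_1}^{y_2}.
\]
At each end, either $P=0$, or the point is an end of $[y_-,y_+]$ and $Y-y$ points inwards. The boundary contribution is therefore nonnegative. Now add the difference of potential energies, $\int P[y(Y-y)+(Y-y)^2/2]\,dy$, and complete the square in $Y-y$. One obtains
\begin{equation}
\int e_\alpha\,dy=F[P]-F[Q]\le\frac12\int_{P>0}\frac1P\left(\frac{d\Pi(P)}{dy}+yP\right)^2dy .
\label{harm}
\end{equation}

Next, let $\kappa>0$. Then $\phi$ has a single critical point $x_0$, and
\[
y(x)=\operatorname{sgn}(x-x_0)\sqrt{2(\phi(x)-\phi_{\min})}
\]
satisfies $y'\ge\sqrt{\kappa/2}$ for $x\neq x_0$. In the variable $y$ the potential is harmonic. We carry $P$ over to this variable as a scalar function, \emph{without} a Jacobian. This changes its mass, but Eq.~(\ref{harm}) holds for any mass. Thus, for every large bounded interval $I$, there is a level $\alpha$ such that
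\begin{equation}
\int_Ie_\alpha\,dx\le\sqrt{\frac2\kappa}\int_{y(I)}e_\alpha\,dy
\le\frac1{\sqrt{2\kappa}}\int_I\frac{P\xi'^2}{y'}\,dx\le\frac{\D}{\kappa}.
\label{stretch}
\end{equation}
The correct level is restored by a minimization, as in the Holley-Stroock argument for the linear case~\cite{HS}. By Eq.~(\ref{ealpha}), the derivative of the left-hand side with respect to $\alpha$ is $\int_I[\rho(\alpha-\phi)-P]\,dx$. The left-hand side is therefore smallest at the level $\alpha_I$ for which these two masses agree. As $I$ increases to the whole line, $\alpha_I\to\phi_0$, because $\int\rho(\alpha-\phi)\,dx-1$ has the sign of $\alpha-\phi_0$. Fatou's lemma gives $E\le\D/\kappa$, that is, $\lambda(T)\ge\kappa$.

For the opposite bound, take a large interval $[x_-,x_+]$ such that $\phi>\phi(x_+)$ to its right and $\phi>\phi(x_-)$ to its left. Let $u$ be a smooth positive probability density on it. Put $P=\theta u$ there, and continue $P$ to each side with constant $\xi$. The mass outside the interval tends to zero as $T\to0$, by dominated convergence, so normalization gives $\theta\to1$. There is no dissipation outside, and hence $\D\to\int u\phi'^2dx$. On the other hand, $e\ge G(P)+\psi P$ with $G\propto T$, and the normalization of $\Ps$ forces $\limsup_{T\to0}\phi_0\le\phi_{\min}$. Therefore,
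\[
\limsup_{T\to0}\lambda(T)\le\frac{\int u\,\phi'^2\,dx}{\int u\,(\phi-\phi_{\min})\,dx}.
\]
Concentrating $u$ at an arbitrary point completes the proof of Eq.~(\ref{res1}).

\subsection{Criterion at a Fixed Temperature}

At a fixed temperature, diffusion may give $\lambda>0$ even though $\kappa=0$. Its strength on a length scale $\ell\le1$ is measured by
\begin{equation}
\omega(\ell)=\inf_{0<p\le1/\ell}\Omega(p);\qquad
\begin{cases}
\omega=0,& m>1,\\
\omega\asymp1,& m\le1\le n,\\
\omega\asymp\ell^{1-n},& n<1.
\end{cases}
\label{omega}
\end{equation}
This function is continuous and nondecreasing. For a closed interval $I$, let $\psi_I=\min_I\psi$ and $\osc_I\phi=\max_I\phi-\min_I\phi$. We consider the following two situations:

\noindent(A) $m>1$, and $\phi'\ne0$ at the points where $\phi=\phi_0$;

\noindent(B) $1/2<m\le1$, and $x\phi'(x)\ge0$ for large $|x|$.

\noindent In both of them we will prove that
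\begin{equation}
\lambda>0\quad\Longleftrightarrow\quad
K\equiv\inf_{0<|I|\le1,\ \psi_I>0}\ \frac{\osc_I\phi+\omega(|I|)}{|I|\sqrt{\psi_I}}>0 .
\label{res2}
\end{equation}
For $m>1$ the mean value theorem gives simply $K^2=\inf_{\phi>\phi_0}\phi'^2/(\phi-\phi_0)$.

\emph{Necessity for $m>1$.} Let $u$ be a probability density that is the square of a smooth function with compact support in $\{\psi>0\}$. Take $P=\varepsilon u+\rho(-s-\psi)$, with $s>0$ fixed by normalization. Then
\[
\D=\varepsilon\int u\left[\Omega(\varepsilon u)\frac{u'}u+\phi'\right]^2dx;\qquad E\ge\varepsilon\int u\psi\,dx .
\]
Letting $\varepsilon\to0$ and then concentrating $u$, we find $\lambda\le K^2$. The condition on $\phi'$ in (A) was not used.

\emph{Necessity in case} (B). If $K=0$, there are intervals of length $\ell\le1$ with $\osc_I\phi+\omega(\ell)\le\varepsilon\ell\sqrt{\psi_I}$ and $\varepsilon\to0$. Since $\omega(\ell)\ge c\ell$, we have $\psi_I\to\infty$, so $\phi$ is eventually monotone on them. We bisect $I$ repeatedly, keeping the half of smaller oscillation, as long as $\osc_I\phi>\omega(\ell)$. The mean slope does not increase, whereas $\omega(\ell)/\ell\to\infty$ as $\ell\to0$. The process therefore stops, at an interval $I=[x_I,x_I+\ell]$ with
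\begin{equation}
\osc_I\phi\le\omega(\ell)\le2\varepsilon\ell\sqrt{\psi_I}.
\label{flat}
\end{equation}
Let $p=1$ if $n\ge1$, and $p=1/\ell$ if $n<1$, so that $\Omega(p)\le C\omega(\ell)$. On $I$, define
\[
U=p\,u\!\left(\frac{x-x_I}{\ell}\right);\quad u(z)=[4z(1-z)]^N;\quad V=\rho\big(h(U)-\psi+\psi_I\big),
\]
with $N>1/(2m-1)$, and put $V=0$ elsewhere. Since $h(U)-h(U/3)\ge\omega(\ell)$, Eq.~(\ref{flat}) gives $U/3\le V\le U$. In particular, $\int V\,dx<1$, so $P=\max\{V,\rho(-s-\psi)\}$ is normalized for some $s\ge0$. By Eq.~(\ref{scale}),
\[
\D\le\int_I\frac{\Omega(U)^2U'^2}{U}\,dx\le\frac{p\,\Omega(p)^2}{\ell}\int_0^1u^{2m-3}u'^2dz\le\frac{Cp\,\omega(\ell)^2}{\ell}.
\]
On the middle half of $I$ we have $P\ge cp\ge c$. As $G(P)/P$ is increasing, $e\ge P(\psi_I-C)$ there, and so $E\ge cp\ell\psi_I$. Hence $\D/E\le C\varepsilon^2$, and $\lambda=0$.

\emph{Sufficiency.} Let $K>0$, and put $\Theta=1+\phi-\phi_{\min}$. We choose a compact interval $\Core$, the core, whose two end segments $J_\pm$ have a length $\sigma>0$.

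In case (A), $\phi$ has no critical point in $\{\psi\ge0\}$, so the support of $\Ps$ is a single interval. We take $\Core$ slightly smaller than this interval, in such a way that
\begin{equation}
|\phi'|\ge c\sqrt\Theta\qquad\text{on }J_\pm\text{ and outside }\Core .
\label{tailA}
\end{equation}
In case (B), we take $\Core$ so large that
\begin{equation}
x\phi'\ge0,\quad\psi\ge1,\quad K\sqrt\psi\ge2\omega(1)\qquad\text{on }J_\pm\text{ and outside }\Core .
\label{tailB}
\end{equation}
The argument uses only the following four properties.

\noindent(i) Equation~(\ref{chi}) holds. In case (B) this follows from $\rho'\le C\rho$ at bounded densities. In case (A), $\rho'$ is bounded away from the two edges of the support, and near them one may use $\psi$ as the integration variable.

\noindent(ii) $\Ps\le C$ everywhere, $\Ps>0$ on $\Core$, and $\Ps\ge c$ on $J_\pm$.

\noindent(iii) Each $x\in\Core$ lies in an interval $I_x\subset\Core$ on which $\Omega(\Ps)\ge c\,\Omega(\Ps(x))$, and which contains a segment of length $\sigma$ where $\Ps\ge c$. At a fixed temperature one may take $I_x=\Core$.

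\noindent(iv) $\int\Pi(\Ps)\,dx\le C$, and for every $r\in J_+$,
\begin{align}
\int_r^\infty e_+\,dx&\le C\left[\D+P(r)\,\xi_+(r)^2\right],\label{Tplus}\\
\int_r^\infty e_-\,dx&\le C\left[\D+\xi_-(r)^2\right]\qquad\text{if }\xi_-(r)\le\eta/2 .\label{Tminus}
\end{align}
The same estimates hold on the left. Property (iv) is proved in the Appendix.

We claim that (i)--(iv) imply
\begin{equation}
E\le C\Res\D;\qquad\Res=1+\int_\Core\frac{dx}{\Ps},
\label{core}
\end{equation}
where $C$ depends only on $\Omega$ and on the constants in (i)--(iv). Write $X=\sqrt{\Res\D}$.

First, there is a point $z\in\Core$ with $\xi_+(z)\le C\sqrt\D$. This is clear unless $P>\Ps$ throughout $\Core$. In that event, Eq.~(\ref{Tminus}) gives $E_-\le C\D$. By Eq.~(\ref{CK}), some $z\in J_+$ then has $0<P-\Ps\le C\min(1,\sqrt\D)$, and the assertion follows from (ii). Since $P\ge\Ps$ wherever $\xi_+$ varies in $\Core$, the Cauchy-Schwarz inequality yields
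\[
\bar s\equiv\max_\Core\xi_+\le\xi_+(z)+X\le CX .
\]

Second, we bound $E_+$. By Eq.~(\ref{rep}), $\int_\Core e_+\,dx$ is at most $\int_0^{\bar s}s\chi(s)\,ds$ if $\bar s\le\eta$, and at most $\bar s\le\bar s^2/\eta$ otherwise. For the tails we use Eq.~(\ref{Tplus}) at points $r\in J_\pm$ with $P(r)\le1/\sigma$. Together with Eq.~(\ref{CK}), this gives
\begin{equation}
E_+\le CX^2;\qquad\|P-\Ps\|_1\le CX .
\label{Eplus}
\end{equation}

Third, we bound $E_-$. Fix a small constant $X_0$. If $X\ge X_0$, then $E_-\le\int\Pi(\Ps)\,dx\le CX^2$. Suppose that $X<X_0$, and let $x\in\Core$. By Eq.~(\ref{Eplus}), the segment in (iii) contains a point where $|P-\Ps|\le CX$, and hence $|\xi|\le CX$. Put
\[
\tau=\min_{I_x}\,[h(\Ps)-h(\Ps/2)]\ge c\,\Omega(\Ps(x)).
\]
On $I_x$, the function $\min(\xi_-,\tau)$ varies only where $P\ge\Ps/2$, so its oscillation is at most $\sqrt2X$. Thus
\begin{equation}
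\min(\xi_-(x),\tau)\le CX .
\label{minbound}
\end{equation}
If $\xi_-(x)\le\tau$, then $P\ge\Ps/2$ at $x$, and $e_-\le C\xi_-^2\Ps/\Omega(\Ps)$. Otherwise,
\[
e_-\le\Pi(\Ps)\le\Ps\Omega(\Ps)/m\le C\tau^2\Ps/\Omega(\Ps).
\]
In both cases $e_-\le CX^2\rho'(-\psi)$, so $\int_\Core e_-\,dx\le CX^2$ by (i). For $x\in J_\pm$ we have $\tau\ge c$. If $X_0$ is small enough, Eq.~(\ref{minbound}) then gives $\xi_-(x)\le CX\le\eta/2$, and Eq.~(\ref{Tminus}) bounds the tails by $CX^2$. This proves Eq.~(\ref{core}), and with it Eq.~(\ref{res2}).

\subsection{Critical Temperature}

Let $m>1$ and $\phi\in C^2$, with $\liminf_{|x|\to\infty}\phi'^2/\phi>0$. Let $\phi_*$ be the largest critical value of $\phi$. We assume that all critical points on this level are maxima with $\phi''<0$, to be called the barrier tops. The level $\phi_0(T)$ increases continuously from $\phi_{\min}$ to infinity, so $\phi_0(T_c)=\phi_*$ defines a unique temperature $T_c$. The breaking of the support below $T_c$ was discussed by Lenzi, Anteneodo, and Borland~\cite{LAB}, who studied first-passage times close to the stationary state.

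The previous subsection gives $\lambda=0$ for $T<T_c$, and $\lambda>0$ for $T>T_c$. We now show that
\begin{equation}
\lambda(T)\asymp(T-T_c)^{\frac{3-m}{2(m-1)}}\qquad(T\downarrow T_c,\quad1<m<3).
\label{res3}
\end{equation}
In this subsection the constants are also independent of $T$ near $T_c$. Put $\delta=\phi_0-\phi_*$ and $\gamma=1/(m-1)>1/2$. For bounded $s>0$ one has $\rho(s)\asymp s^\gamma$ and $\rho'(s)\asymp s^{\gamma-1}$.

For the lower bound, we check that (i)--(iv) hold uniformly. The two outermost points with $\phi=\phi_*$ are not critical, and between them $\phi<\phi_*$ except at the finitely many tops. We fix $\Core$ slightly inside these two points, with $\sigma$ small. Then Eq.~(\ref{tailA}) and (ii) hold uniformly.

Near a top there is a $C^1$ coordinate $z$ with $\phi=\phi_*-z^2$. The contribution of this region to $\chi(s)$ is at most $C\int(s+\delta+z^2)^{\gamma-1}dz$, taken over bounded $z$ with $s+\delta+z^2>0$. This is clearly bounded for $\gamma\ge1$. For $1/2<\gamma<1$ it is bounded because $s+\delta+z^2\ge(|z|-z_0)^2$ on the domain of integration, with $z_0=\sqrt{\max(-s-\delta,0)}$. The remaining regions are treated as in (i), with $\eta$ small compared with the gap between $\phi_*$ and the other critical values. So (i) is uniform. Property (iv) is then uniform too, since its proof in case (A) uses only (i), Eq.~(\ref{tailA}), and bounds on $\phi_0$, $\Ps$, and the length of the support.

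Finally, for $x$ near a top, let $I_x$ run downhill from $x$ to a fixed distance from that top. Along it $\Ps$ increases, and so does $\Omega(\Ps)$. For other $x$, an interval of length $\sigma$ will do. This gives (iii), and Eq.~(\ref{core}) yields
\begin{equation}
\frac1\lambda\le C\Res\le C+C\int_{-\infty}^{\infty}\frac{dz}{(\delta+z^2)^\gamma}\le C\delta^{1/2-\gamma}.
\end{equation}

For the upper bound, let $x_*$ be a top. Let $w$ be equal to $1$ for $x\le x_*-\sqrt\delta$, equal to $0$ for $x\ge x_*+\sqrt\delta$, and linear in between. Take $P=\rho\big(\delta(w-\theta)-\psi\big)$, with $\theta\in[0,1]$ fixed by normalization. Dissipation occurs only in the intermediate layer, where $P\le C\delta^\gamma$, so $\D\le C\delta^{\gamma+3/2}$. On at least one side of the top, $|\xi|\ge\delta/2$ on a fixed interval where $\Ps\ge c$, so $E\ge c\delta^2$. Hence $\lambda\asymp\delta^{\gamma-1/2}$.

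It remains to relate $\delta$ to $T$. Differentiating the normalization of $\Ps$ for $T>T_c$, we get
\[
T\frac{d\phi_0}{dT}=\frac{1}{\chi(0)}\int(-\psi)\rho'(-\psi)\,dx\asymp1 .
\]
Thus $\delta\asymp T-T_c$, and Eq.~(\ref{res3}) follows.

\section{Some Particular Cases}

\noindent(a) A potential far from convex: Let $\phi=\frac12(x+\varepsilon\sin x)^2$, with $0<\varepsilon<1$. At the points where $\sin x=1$,
\[
\phi(x+\pi)+\phi(x-\pi)-2\phi(x)=\pi^2-4\varepsilon x ,
\]
so $\phi$ is not a bounded perturbation of any convex function. Nevertheless, $\phi'^2/\phi=2(1+\varepsilon\cos x)^2$. By Eq.~(\ref{res1}), every entropy of the family relaxes at least at the rate $2(1-\varepsilon)^2$, and no larger rate is valid at all temperatures.

\medskip
\noindent(b) Tsallis entropy~\cite{Tsallis}: Here $\Omega=qTP^{q-1}$ and $m=n=q$. For $q=2$ and the double well $\phi=(x^2-1)^2$, one has $\Ps=(\phi_0-\phi)_+/(2T)$ and $\phi_*=1$. Therefore,
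\begin{equation}
T_c=\frac12\int_{-\sqrt2}^{\sqrt2}(2x^2-x^4)\,dx=\frac{8\sqrt2}{15};\qquad\lambda\asymp(T-T_c)^{1/2}.
\end{equation}
For $1/2<q\le1$, the same potential has $\lambda>0$ at every temperature.

\medskip
\noindent(c) Kaniadakis entropy~\cite{Kan}: Here $\Omega=\frac T2(P^q+P^{-q})$, and Eq.~(\ref{res1}) applies for $0<q<1$. Since $\omega(\ell)=T$, for $q<1/2$ the criterion of Eq.~(\ref{res2}) selects exactly the same potentials as for the BG entropy, even though $\Ps$ decays only as a power of $\phi$.

\medskip
\noindent(d) Borges-Roditi and Abe entropies~\cite{BR,Abe}: For indices $0<q'<1<q$, both terms of $\Omega$ are positive, with $m=q'$ and $n=q$. The Abe entropy corresponds to $q'=1/q$. Equation~(\ref{res1}) always applies, and for $q'>1/2$ the criterion is again the BG one.

\medskip
\noindent(e) Potentials with plateaus: The three regimes of Eq.~(\ref{omega}) lead to different classes of potentials. Modify $\phi=x^2$ near the points $x_j=10^j$, $j\geq 1$, by inserting flat steps of widths $\ell_j\to0$. Keep $\phi$ monotone for $x>0$, with $\phi'\ge cx$ at distances larger than $\ell_j$ from the steps. For $m>1/2$, we find that $\lambda>0$ if and only if $\omega(\ell_j)\ge c\,\ell_jx_j$. This never holds for $m>1$. It means $\ell_j=O(x_j^{-1})$ for $m\le1\le n$, and $\ell_j=O(x_j^{-1/n})$ for $n<1$.

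\section{Conclusion}

We have turned the H-theorem of Ref.~\cite{SCN} into a quantitative statement, valid arbitrarily far from equilibrium and for nonconvex potentials. The best rate common to all temperatures is the Polyak-{\L}ojasiewicz constant of the potential, for every entropy of the family. At a fixed temperature, the existence of a positive rate is decided by comparing the variation of the potential with the strength of diffusion on short intervals. For $1<m<3$ and several wells, the rate vanishes at a critical temperature, with an exponent fixed by the low-density behavior of the diffusion term.

All these results are one-dimensional. The fixed-temperature criterion has not been established for $m\le1/2$, for nonmonotone tails when $m\le1$, or when $m>1$ and $\phi_0$ is a critical value of $\phi$. The critical behavior for $m\ge3$ is also left open. Finally, $\lambda=0$ rules out Eq.~(\ref{rate}) with a positive constant, but it does not prevent particular solutions from converging exponentially.

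\section*{Appendix}

Here we prove property (iv) of Section III B for the right tail $x\ge r$, where $\phi'\ge0$ and either Eq.~(\ref{tailA}) or Eq.~(\ref{tailB}) holds. The left tail is treated in the same way.

\subsection*{1. Deficit of Probability}

For $s\ge0$, let $Q_s=\rho(-s-\psi)$, which is nonincreasing in the tail. We first show that, whenever $Q_s(x)>0$,
\begin{equation}
\int_x^\infty\rho'(-s-\psi)\,dy\ \int_r^x\frac{dy}{Q_s}\le C ,
\label{muck}
\end{equation}
uniformly in $s$ and $x$. This is Muckenhoupt's condition~\cite{Muck} for the equation linearized at each lower level.

In case (A), $\phi'\ge c$, so the first factor is at most $Q_s(x)/c$. The second is at most the length of the support of $\Ps$ divided by $Q_s(x)$. Also, $\int\Pi(\Ps)\,dx\le C$, since the support is bounded.

In case (B), the definition of $K$ and Eq.~(\ref{tailB}) give
\begin{equation}
\psi(x+1)-\psi(x)\ge\tfrac12K\sqrt{\psi(x)}\ge\omega(1).
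\label{unit}
\end{equation}
Hence $\sqrt\psi$ grows by at least a constant on each unit interval, and any interval $I$ of the tail has $|I|\le1+C\sqrt{\osc_I\phi}$. For bounded $q$ we have $\Omega(q)\asymp q^{m-1}\ge c$. On the interval where $q/2<Q_s\le q$, the oscillation of $\phi$ is at most $h(q)-h(q/2)\le Cq^{m-1}$. Its length is therefore at most $Cq^{(m-1)/2}$. Summing over dyadic values of $q$, we bound the two factors in Eq.~(\ref{muck}) by $CQ_s(x)^{(3-m)/2}$ and $CQ_s(x)^{-(3-m)/2}$, respectively. For $s=0$, the same count bounds $\int_r^\infty\Pi(\Ps)\,dx$ by a dyadic sum of $Cq^{(3m-1)/2}$, which converges.

We now use a truncation by levels, in the manner of Maz'ya~\cite{Mazya}. By Eq.~(\ref{rep}),
\[
\int_r^\infty e_-\,dx=\int_0^\infty ds\ s\int_{\{x\ge r:\ \xi_->s\}}\rho'(-s-\psi)\,dx .
\]
The levels $s\le2\xi_-(r)\le\eta$ contribute at most $C\xi_-(r)^2$, by Eq.~(\ref{chi}). For a higher level, let $x_s$ be the first point after $r$ at which $\xi_-=s$. There is no contribution if this point does not exist, or if $Q_s(x_s)=0$. Otherwise, $\xi_-$ passes from $s/2$ to $s$ on an interval that ends at $x_s$, and on which $P\ge Q_s$. Let $\D_s$ be the dissipation in the set $s/2<\xi_-<s$. The Cauchy-Schwarz inequality gives $s^2/4\le\D_s\int_r^{x_s}dy/Q_s$, so Eq.~(\ref{muck}) implies
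\[
s\int_{x_s}^\infty\rho'(-s-\psi)\,dx\le C\,\frac{\D_s}{s}.
\]
Since $\int_0^\infty\D_s\,ds/s\le\D\ln2$, Eq.~(\ref{Tminus}) follows.

\subsection*{2. Excess of Probability}

On the open set $O=\{P>\Ps\}$, define
\[
\tilde e=(P-\Ps)\,\xi\ge e_+;\qquad Z=[\Pi(P)-\Pi(\Ps)]\,\xi;\qquad W=Z/\sqrt\Theta ,
\]
and set these continuous functions equal to zero elsewhere. On $O$ we have $\Pi(P)-\Pi(\Ps)\le P\xi$, because $d\Pi=P\,dh$. Using $\Pi(P)'=P(\xi'-\phi')$ and $\Pi(\Ps)'=-\Ps\phi'$, one finds there
\begin{equation}
W'=f-v;\qquad|f|\le\frac{2P\xi|\xi'|}{\sqrt\Theta};\qquad
v=\phi'\left(\frac{\tilde e}{\sqrt\Theta}+\frac W{2\Theta}\right)\ge0 .
\label{Wprime}
\end{equation}
We put $f=v=0$ outside $O$. Both functions are locally integrable, so $W$ is locally absolutely continuous. On a finite interval $[r,L]$, let $M=W(r)+\int_r^L|f|\,dx$. Since $W\ge0$, integration of Eq.~(\ref{Wprime}) gives
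\begin{equation}
\max W\le M;\qquad\int_r^Lv\,dx\le M;\qquad\int_r^L|W'|\,dx\le2M .
\label{M}
\end{equation}
We show below that, for a sequence $L\to\infty$,
\begin{equation}
\frac{P\xi^2}{\Theta}\le C\tilde e+PW\quad\text{on }O;\qquad\int_r^L\tilde e\,dx\le CM .
\label{two}
\end{equation}
These bounds, together with $\int P\,dx=1$ and the Cauchy-Schwarz inequality, give $M\le W(r)+C\sqrt{\D M}$. Hence $M\le2W(r)+C\D$. As $W(r)\le P(r)\xi_+(r)^2$, letting $L\to\infty$ proves Eq.~(\ref{Tplus}).

For the first bound in Eq.~(\ref{two}), note that $\Omega(\Ps)\le C(1+|h(\Ps)|)\le C\Theta$. Where $\Ps<P\le2\Ps$, we have $P\xi\le C\Omega(\Ps)(P-\Ps)$, so $P\xi^2/\Theta\le C\tilde e$. Where $P>2\Ps$, we have $P\xi\le2\tilde e$. Moreover, $h(P)\le h(1)+\Pi(P)$ implies $\xi\le C\Theta+\Pi(P)-\Pi(\Ps)$. Multiplying this by $P\xi/\Theta$ gives the required bound.

In case (A), the second bound in Eq.~(\ref{two}) is immediate, since Eq.~(\ref{tailA}) gives $\tilde e\le Cv$.

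In case (B), we divide the tail into consecutive intervals $I$. Each one ends at the first length $\ell>0$ for which $\osc_I\phi=\omega(\ell)$. By Eq.~(\ref{unit}), $\ell\le1$. The division points do not accumulate, because $\phi\in C^1$ and $\omega(\ell)/\ell\to\infty$ as $\ell\to0$; we take $L$ among them. On each $I$, both $\Theta$ and $\Ps$ vary by a bounded factor, since $\osc_I\phi\le\omega(1)$ and $\rho'/\rho\le C$. The definition of $K$ gives
\begin{equation}
\osc_I\phi=\omega(\ell)\ge c\,\ell\sqrt\Theta .
\label{cell}
\end{equation}
Also, Eq.~(\ref{scale}) implies $\Pi(P)-\Pi(\Ps)\asymp(P-\Ps)\Omega(P)$, that is, $\tilde e\asymp W\sqrt\Theta/\Omega(P)$ on $O$. There are two possibilities.

Suppose first that $\min_IW\le\frac12\max_IW$. For every $P>0$ we have $1/\Omega(P)\le(1+\ell P)/\omega(\ell)$. For $P\le1/\ell$ this follows from the definition of $\omega$, and for larger $P$ from the fact that $P\Omega(P)$ is increasing. Since the mass in $I$ is at most one, Eq.~(\ref{cell}) gives
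\[
\int_I\tilde e\,dx\le C\max_I\big(W\sqrt\Theta\big)\,\frac{2\ell}{\omega(\ell)}\le C\max_IW\le C\int_I|W'|\,dx .
\]

Otherwise, $I\subset O$ and $Z$ varies by a bounded factor on $I$. With $\Delta=P-\Ps$, write $Z=\Gamma(\Ps,\Delta)$, where
\[
\Gamma(q,\Delta)=\int_0^\Delta h'(q+z)\,dz\ \int_0^\Delta\Omega(q+z)\,dz .
\]
By Eq.~(\ref{scale}), changing $q$ by a bounded factor changes $\Gamma$ by a bounded factor. Since $m\le1$, the same equation gives $\Gamma(q,\theta\Delta)\le\theta^m\Gamma(q,\Delta)$ for $\theta\le1$. It follows that $\Delta$ varies by a bounded factor on $I$. The same is then true of $P$, $\Omega(P)$, and $\tilde e$. Using Eq.~(\ref{cell}) once more,
\[
\int_Iv\,dx\ge c\,\frac{\osc_I\phi}{\max_I\sqrt\Theta}\,\max_I\tilde e\ge c\,\ell\max_I\tilde e\ge c\int_I\tilde e\,dx .
\]

In both cases $\int_I\tilde e\,dx\le C\int_I(|W'|+v)\,dx$. Summing over the intervals and using Eq.~(\ref{M}), we obtain the second bound in Eq.~(\ref{two}), which completes the proof.

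\end{document}
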